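\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TFib}{\mathsf{TFib}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Alg}{\mathsf{Alg}}

\title{Uniform fibrations by forcing at arbitrary stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

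\begin{abstract}
We give a short proof of the theorem of Awodey, Gambino and Hazratpour that identifies uniform trivial fibration structures on a map of presheaves with terms of a type, and with uniform families of elements forcing that type. The proof consists of currying and one form of the Yoneda lemma. It applies in the same way to uniform fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

Uniform fibrations interpret the types in cubical models of Homotopy Type Theory~\cite{CCHM}, and they have two definitions. The category-theoretic one~\cite{GS} asks for chosen diagonal fillers, compatible with pullback of cofibrations. The type-theoretic one~\cite{OP} asks for a term in the internal type theory of a presheaf category, and mentions no compatibility at all. Awodey, Gambino and Hazratpour showed that the two agree. Their central result~\cite[Theorem~7.5]{AGH} concerns a type $\alpha$ over a presheaf $X$ and the type
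\[
\textstyle
\TFib(\alpha) \;=\; \prod_{\varphi:\Phi}\ \prod_{v:\{\varphi\}\to\alpha}\ \sum_{a:\alpha}\ (v=\lambda a),
\]
which says that cofibrant partial elements of $\alpha$ extend to total ones. It asserts the equivalence of three conditions: this type has a term; it is forced uniformly at the representables; and the display map of $\alpha$ has a uniform trivial fibration structure.

Our aim is to give a simpler proof of this theorem, in its strong form as a bijection between the three kinds of data (Theorem~\ref{thm:tfib}). The same argument proves the counterpart for uniform fibrations (Theorem~\ref{thm:fib}), with no reduction of one case to the other. We also recover the description by algebras (Proposition~\ref{prop:alg}) and the universal fibrations (Corollary~\ref{cor:univ}). From~\cite{AGH} we take only definitions.

The approach is to let every presheaf be a stage of forcing. This is customary for logic~\cite[Section~VI.6]{MM}, and for types it is proposed as future work in~\cite{AGH}. We then avoid forcing the two outer products of $\TFib(\alpha)$ by moving their variables into the context. At a stage $T$, values of the variables $x$, $\varphi$, $v$ are the bottom, left and top sides of a lifting problem, and an element of the remaining sum is a filler. So the second and third conditions of the theorem both describe a term by its values, the one before uncurrying and the other after. A single lemma gives both equivalences.

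Let us compare this with earlier arguments. The proof in~\cite{AGH} rests on forcing clauses for products, sums, equality and partial elements, on a lemma matching forced equations with fillers, and on the reduction to cofibrations with representable codomain~\cite[Theorem~9.1]{GS}, which uses colimits. For fibrations it also needs the adjunction between pushout-product and pullback-hom, a presentation of the pullback-hom as a display map, and an isomorphism of types. We replace all of this by the universal properties that define the type formers.

The shortest earlier route known to us passes through an intermediate description of uniform structures. They are algebra structures for the partial map classifier, by Gambino and Sattler~\cite[Theorem~9.8]{GS} and Awodey~\cite[Proposition~14]{A}. More generally, they are solutions of a universal lifting problem, by Swan~\cite[Section~3.2]{S1}; see also~\cite{BF} and~\cite[Section~1]{KL}. To obtain the theorem this way, one constructs a universal square, proves its universal property, applies the Yoneda lemma, and finally compares its fillers with terms, as is done for algebras in~\cite[Theorem~7.7]{AGH}.

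Swan's work is the closest to ours. It was designed to cover the definitions of~\cite{OP}, and our context $L$ below is the base of his universal problem, which he also writes as a type~\cite[Section~6.1]{S2}. The Yoneda step is thus not new; it is also familiar from the semantics of variable binding~\cite{H}. Our gain over that route is one of economy. If one starts from the type, the universal square need never be formed, no comparison remains to be made, and the Yoneda step is part of the lemma that the forcing condition requires anyway.

\smallskip
\noindent\emph{Outline of the paper.}
Section~\ref{sec:types} recalls the definitions needed to read the type $\TFib(\alpha)$, and Section~\ref{sec:forcing} contains the lemma. The main theorem is proved in Section~\ref{sec:tfib}, and uniform fibrations are treated in Section~\ref{sec:fib}. Section~\ref{sec:con} discusses the scope of the argument.

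\smallskip
\noindent\emph{Notation.}
We fix a small category $\cC$, with category of presheaves $\cE$ and Yoneda embedding $\yon\colon\cC\to\cE$. If $S\subseteq T$ is a subpresheaf, $h|_S$ is the restriction to $S$ of a map $h$ with domain $T$.

\section{Types and cofibrations}
\label{sec:types}

\subsection*{Types and elements}

We use the standard interpretation of extensional type theory in the locally cartesian closed category $\cE$~\cite{Se}.

\begin{defn}
A \emph{context} is an object $\Gamma$ of $\cE$. A \emph{type} $\beta$ in context $\Gamma$ is given by its \emph{display map} $p_\beta\colon\Gamma.\beta\to\Gamma$. An \emph{element} of $\beta$ at $\gamma\colon T\to\Gamma$ is a map $b\colon T\to\Gamma.\beta$ with $p_\beta b=\gamma$. Its \emph{restriction} along $f\colon T'\to T$ is the element $bf$ at $\gamma f$. A \emph{term} $\Gamma\vdash b:\beta$ is an element at $\id_\Gamma$.
\end{defn}

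A map $T\to\Gamma.\beta$ is therefore a pair $(\gamma,b)$. By iteration, a map into a context with several variables is a list of elements, one for each variable.

The type formers are defined by pullback, composition, the right adjoint to pullback, and equalisers. Their universal properties read as follows, for $\beta$ in context $\Gamma$ and $\rho$ in context $\Gamma.\beta$.
\begin{itemize}[leftmargin=3em]
\item[(S)] For $g\colon\Delta\to\Gamma$, an element of $\beta(g)$ at $d\colon T\to\Delta$ is an element of $\beta$ at $gd$.
\item[($\Sigma$)] An element of $\sum_\beta\rho$ at $\gamma$ is an element $b$ of $\beta$ at $\gamma$ together with an element of $\rho$ at $(\gamma,b)$.
\item[($\Pi$)] An element of $\prod_\beta\rho$ at $\gamma$ is an element of $\rho$ at the projection $T\times_\Gamma\Gamma.\beta\to\Gamma.\beta$. In particular, a term of $\prod_\beta\rho$ in context $\Gamma$ is a term of $\rho$ in context $\Gamma.\beta$.
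\item[(E)] For terms $b,b'$ of $\beta$, the type $b=b'$ has one element at $\gamma$ if $b\gamma=b'\gamma$, and none otherwise.
\end{itemize}
These bijections are natural in $T$; in ($\Pi$), restriction along $f$ corresponds to restriction along $f\times_\Gamma\id$. Hence the type formers commute with substitution up to canonical isomorphism. We use (S) tacitly. Binary products and function types are the non-dependent cases of ($\Sigma$) and ($\Pi$). We write $\lambda a$ for the constant function with value $a$, which corresponds under ($\Pi$) to the restriction of $a$ along $T\times_\Gamma\Gamma.\beta\to T$.

\begin{rmk}\label{rmk:universe}
In~\cite{AGH} a type is a map $\beta\colon\Gamma\to U$ into the base of the Hofmann-Streicher universe $\pi\colon E\to U$, and $p_\beta$ is the pullback of $\pi$. Elements are there maps $b\colon T\to E$ with $\pi b=\beta\gamma$, which correspond to ours by the universal property of that pullback. Their type formers are defined as classifying maps of the constructions above. Our statements thus include theirs, and we need no smallness assumption.
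\end{rmk}

\subsection*{Cofibrations}

We fix a class of monomorphisms, the \emph{cofibrations}, which contains the identities and is stable under pullback. We assume that the category of cofibrations and pullback squares has a terminal object $\top$. These conditions are among those of~\cite[Definition~5.1]{AGH}. Since $\top$ is monic, maps from $T$ to its domain correspond to pullback squares from $\id_T$ to $\top$, of which there is exactly one. So it has the form $\top\colon1\to\Phi$.

By terminality and stability, pulling back $\top$ is a bijection from maps $\varphi\colon T\to\Phi$ to subpresheaves $S\subseteq T$ whose inclusion is a cofibration. It sends $\varphi f$ to $f^{-1}S$. Let $\{\varphi\}$ be the type in context $\varphi:\Phi$ with display map $\top$. For this type, ($\Pi$) becomes:
\begin{itemize}[leftmargin=3em]
\item[($\Phi$)] If $\varphi$ classifies $S\subseteq T$, an element of $\{\varphi\}\to\beta$ at $(\gamma,\varphi)\colon T\to\Gamma\times\Phi$ is an element of $\beta$ at $\gamma|_S$. The constant function $\lambda b$ corresponds to $b|_S$.
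\end{itemize}

\section{Forcing at arbitrary stages}
\label{sec:forcing}

\begin{defn}
Let $\beta$ be a type in context $\Gamma$. We say that the \emph{stage} $T$ \emph{forces} $b:\beta(\gamma)$, and write $T\Vdash b:\beta(\gamma)$, if $b$ is an element of $\beta$ at $\gamma\colon T\to\Gamma$. A family of elements $T\Vdash b_\gamma:\beta(\gamma)$ is \emph{uniform} if
\[
b_{\gamma f}=b_\gamma f
\]
whenever $\gamma$ and $\gamma f$ are both indices of the family.
\end{defn}

For $T=\yon c$ we write $c\Vdash b:\beta(\gamma)$. By Remark~\ref{rmk:universe}, this is the forcing relation of~\cite[Definition~4.1]{AGH}.

\begin{lem}[Yoneda]\label{lem:yoneda}
For a type $\beta$ in context $\Gamma$, the formula $b_\gamma=b\gamma$ gives bijections between:
\begin{enumerate}
\item terms $\Gamma\vdash b:\beta$;
\item uniform families $c\Vdash b_\gamma:\beta(\gamma)$, indexed by all $c\in\cC$ and $\gamma\colon\yon c\to\Gamma$;
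\item uniform families $T\Vdash b_\gamma:\beta(\gamma)$, indexed by all $T\in\cE$ and $\gamma\colon T\to\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
A family as in (ii) consists of sections $\Gamma(c)\to(\Gamma.\beta)(c)$ of the components of $p_\beta$, and uniformity is their naturality. For (iii), the inverse sends a family to $b_{\id}$, since uniformity gives $b_\gamma=b_{\id}\gamma$.
\end{proof}

\section{Uniform trivial fibrations}
\label{sec:tfib}

From now on, $\alpha$ is a type in context $X$, with display map $p\colon A\to X$.

\begin{defn}\label{def:tfib}
A \emph{lifting problem} $(S,u,x)$ for $p$ is a commutative square
\[
\begin{tikzcd}
S \ar[r,"u"] \ar[d,hook] & A \ar[d,"p"] \\
T \ar[r,"x"'] \ar[ur,dotted,"a"] & X
\end{tikzcd}
\]
in which $S\subseteq T$ is a cofibration. A \emph{filler} is a map $a$ with $pa=x$ and $a|_S=u$. A \emph{uniform trivial fibration structure} on $p$ chooses a filler $j(S,u,x)$ for each problem, so that
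\begin{equation}\label{eq:unif}
j(f^{-1}S,\,uf,\,xf)=j(S,u,x)\,f \qquad\text{for all } f\colon T'\to T.
\end{equation}
\end{defn}

The formulation in~\cite[Definition~7.1]{AGH} allows cofibrations that are not inclusions. It gives the same structures: a monomorphism into $T$ is uniquely isomorphic over $T$ to an inclusion, and uniformity for this isomorphism, a pullback square over $\id_T$, says that it leaves the filler unchanged.

To define the corresponding type, consider the context $L$ and the type $\sigma$ over it given by
\[
\textstyle
L=\big(x:X,\ \varphi:\Phi,\ v:\{\varphi\}\to\alpha(x)\big),
\qquad
\sigma=\sum_{a:\alpha(x)}(v=\lambda a).
\]
Then $\TFib(\alpha)=\prod_\varphi\prod_v\sigma$, a type in context $X$.

\begin{thm}[{\cite[Theorem~7.5]{AGH}}]\label{thm:tfib}
There are bijections between:
\begin{enumerate}
\item terms $X\vdash t:\TFib(\alpha)$;
\item uniform families $c\Vdash t_x:\TFib(\alpha)(x)$, indexed by all $x\colon\yon c\to X$;
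\item uniform trivial fibration structures on $p$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:yoneda}, applied to $\TFib(\alpha)$, relates (i) and (ii). By ($\Pi$), the terms in (i) are the terms $L\vdash s:\sigma$. Lemma~\ref{lem:yoneda}, applied to $\sigma$, identifies these with the uniform families $T\Vdash s_\ell:\sigma(\ell)$ indexed by all $\ell\colon T\to L$. We spell out what such a family is.

By ($\Phi$), an index $\ell=(x,\varphi,v)$ consists of a map $x\colon T\to X$, a cofibration $S\subseteq T$ and a map $u\colon S\to A$ with $pu=x|_S$. It is thus a lifting problem. By ($\Sigma$), (E) and ($\Phi$), an element of $\sigma$ at $\ell$ is a map $a\colon T\to A$ with $pa=x$ and $u=a|_S$. It is thus a filler. By naturality of these descriptions, restriction along $f$ takes $\ell$ to $(f^{-1}S,uf,xf)$ and $a$ to $af$. So the equation $s_{\ell f}=s_\ell f$ is~\eqref{eq:unif}, and the families are the structures in (iii).
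\end{proof}

\begin{rmk}\label{rmk:extra}
The proof has two immediate consequences.
\begin{enumerate}
\item By part (ii) of Lemma~\ref{lem:yoneda} for $\sigma$, a uniform choice of fillers for the problems with $T$ representable extends uniquely to all problems. The reduction to generating cofibrations, which is an input to the proof in~\cite{AGH}, is here an output.
\item The bijections commute with pullback along any $g\colon Y\to X$. Indeed, the structure induced on $g^*p$ fills the problem $(y,\varphi,v)$ by filling the problem $(gy,\varphi,v)$ for $p$, and substituting $g$ in a term has the same effect on its values.
\end{enumerate}
\end{rmk}

\subsection*{Algebra structures}

Although we did not need it, the description by algebras is equally brief. Let $P\alpha=\sum_{\varphi:\Phi}(\{\varphi\}\to\alpha)$, and define $\eta\colon\alpha\to P\alpha$ by $\eta(a)=(\top,\lambda a)$. The type of algebra structures for this pointed endofunctor is $\Alg(\alpha)=\sum_{r:P\alpha\to\alpha}(r\eta=\id)$.

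\begin{prop}[{\cite[Theorem~7.7]{AGH}}]\label{prop:alg}
The types $\TFib(\alpha)$ and $\Alg(\alpha)$ are isomorphic over $X$.
\end{prop}

\begin{proof}
We argue internally. Since equality types have at most one element, taking first components identifies $\TFib(\alpha)$ with the type of those $r\colon P\alpha\to\alpha$ such that $v=\lambda\,r(\varphi,v)$ for all $(\varphi,v)$. At $\eta(a)$ this equation gives $a=r\eta(a)$. Conversely, let $r\eta=\id$. The equation compares two functions on $\{\varphi\}$, so to check it we may assume given $*:\{\varphi\}$. Then $\varphi=\top$, hence $(\varphi,v)=\eta(v(*))$ and $r(\varphi,v)=v(*)$.
\end{proof}

\section{Uniform fibrations}
\label{sec:fib}

Let $\II$ be any presheaf with two points $\delta^0,\delta^1\colon1\to\II$. We need none of the further axioms on the interval in~\cite[Definition~8.1]{AGH}. For $h\colon Z\times\II\to Y$ and $k=0,1$, we write $h_k\colon Z\to Y$ for the value of $h$ at $\delta^k$.

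\begin{defn}
A \emph{filling problem} $(k,S,a,u,x)$ for $p$ consists of $k\in\{0,1\}$, a cofibration $S\subseteq T$ and a commutative square
\[
\begin{tikzcd}[column sep=large]
T+_S(S\times\II) \ar[r,"{[a,u]}"] \ar[d] & A \ar[d,"p"] \\
T\times\II \ar[r,"x"'] \ar[ur,dotted] & X
\end{tikzcd}
\]
whose left side is the pushout-product of $S\subseteq T$ with $\delta^k$. A \emph{uniform fibration structure} on $p$ chooses a diagonal filler for each problem, so that for all $f\colon T'\to T$
\begin{equation}\label{eq:unif2}
j\big(k,\,f^{-1}S,\,af,\,u(f\times\II),\,x(f\times\II)\big)=j(k,S,a,u,x)\,(f\times\II).
\end{equation}
\end{defn}

As before, restricting to inclusions makes no difference. The corresponding closed type, due to Orton and Pitts~\cite{OP}, is $\Fib(\alpha)=\prod_{x:X^\II}\big(\Fill_0(\alpha\circ x)\times\Fill_1(\alpha\circ x)\big)$, where
\begin{align*}
\Fill_k(\alpha\circ x)&=\textstyle\prod_{\varphi:\Phi}\ \prod_{v:\{\varphi\}\to\prod_{i:\II}\alpha(x_i)}\ \prod_{a:\alpha(x_k)}\ \big((v_k=\lambda a)\to\sigma_k\big),\\
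\sigma_k&=\textstyle\sum_{s:\prod_{i:\II}\alpha(x_i)}\ (s_k=a)\times(v=\lambda s).
\end{align*}
Here $v_k\colon\{\varphi\}\to\alpha(x_k)$ is $v$ followed by evaluation at $\delta^k$.

\begin{thm}[{\cite[Corollary~8.7]{AGH}}]\label{thm:fib}
Terms of $\Fib(\alpha)$ are in bijection with uniform fibration structures on $p$, compatibly with pullback in $X$.
\end{thm}

\begin{proof}
Let $L_k$ be the context listed in the left column below. By ($\Pi$) and ($\Sigma$), a term of $\Fib(\alpha)$ is a pair of terms, one of $\sigma_k$ in context $L_k$ for each $k$. By Lemma~\ref{lem:yoneda}, each of these is a uniform family indexed by all maps $T\to L_k$. By ($\Pi$), ($\Phi$) and (E), such a map consists of the data in the right column.
\[
\begin{array}{l@{\qquad\quad}l}
x:X^\II & x\colon T\times\II\to X,\\[2pt]
\varphi:\Phi & \text{a cofibration } S\subseteq T,\\[2pt]
v:\{\varphi\}\to\prod_{i:\II}\alpha(x_i) & u\colon S\times\II\to A \text{ with } pu=x|_{S\times\II},\\[2pt]
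a:\alpha(x_k) & a\colon T\to A \text{ with } pa=x_k,\\[2pt]
e:(v_k=\lambda a) & \text{the equation } u_k=a|_S.
\end{array}
\]
By the universal property of the pushout, this is a filling problem. An element of $\sigma_k$ at it is a map $s\colon T\times\II\to A$ with $ps=x$, $s_k=a$ and $s|_{S\times\II}=u$, that is, a filler. Restriction along $f$ pulls back $S$, composes $a$ with $f$, and composes $x$, $u$ and $s$ with $f\times\II$. So uniformity of the family is~\eqref{eq:unif2}. Compatibility with pullback holds as in Remark~\ref{rmk:extra}(ii).
\end{proof}

\begin{rmk}
One may replace the endpoint $\delta^k$ by a variable $r:\II$. This adds a map $r\colon T\to\II$ to the table, and evaluation at $\delta^k$ becomes composition with the graph $(\id,r)\colon T\to T\times\II$. The same proof then identifies the terms of $\prod_{x:X^\II}\prod_{r:\II}\Fill_r(\alpha\circ x)$ with uniform fillers for the boxes glued along such graphs. These are the structures of the unbiased fibrations of~\cite{A}, a case anticipated in~\cite[Section~8]{AGH}.
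\end{rmk}

\subsection*{Universal fibrations}

We now identify a map $\alpha\colon X\to U$ with the type displayed by the pullback of $\pi\colon E\to U$. The interval is \emph{tiny} if $(-)^\II$ has a right adjoint $(-)_\II$. The construction in the next proof is that of Licata, Orton, Pitts and Spitters~\cite[Theorem~5.2]{LOPS}.

\begin{cor}[{\cite[Theorems~7.10 and~8.9]{AGH}}]\label{cor:univ}
If $\II$ is tiny, there is a map $q\colon V\to U$ such that lifts of any $\alpha\colon X\to U$ through $q$ correspond, naturally in $X$, to uniform fibration structures on $p_\alpha$. The map $q^*\pi$ is a uniform fibration, and each such structure is pulled back from it along the corresponding lift. The same holds for uniform trivial fibrations, with no hypothesis on $\II$.
\end{cor}

\begin{proof}
Let $W\to U^\II$ display the type $\Fill_0(\beta)\times\Fill_1(\beta)$ in context $\beta:U^\II$. Let $q\colon V\to U$ be the pullback of $W_\II\to(U^\II)_\II$ along the unit $U\to(U^\II)_\II$. By adjointness, lifts of $\alpha$ through $q$ are lifts of $\alpha^\II\colon X^\II\to U^\II$ to $W$. By (S) and ($\Pi$) these are the terms of $\Fib(\alpha)$, and Theorem~\ref{thm:fib} applies. For trivial fibrations, let $q$ display $\TFib(\id_U)$. Lifts of $\alpha$ are then terms of $\TFib(\alpha)$, and Theorem~\ref{thm:tfib} applies. In both cases the lift $\id_V$ of $q$ equips $q^*\pi$ with a structure, and naturality gives the claim about pullbacks.
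\end{proof}

\section{Conclusions}
\label{sec:con}

Presheaves were essential only in part (ii) of Lemma~\ref{lem:yoneda}. With subobjects in place of subpresheaves, the bijections between terms and uniform structures hold in any locally cartesian closed category with cofibrations as in Section~\ref{sec:types}. Even pushouts are unnecessary, if $[a,u]$ is read as a compatible pair of maps. For sheaves on a site, part (ii) holds as well, taking the associated sheaves of the representables as stages, because a map of sheaves is just a natural transformation.

The method accounts exactly for uniformity under change of stage. Notions that impose further equations on fillers, such as the effective Kan fibrations of~\cite{BF}, need additional arguments, and it would be interesting to know whether these can be made as short.

\end{document}
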